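\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\ex}{ex}
\newcommand{\elem}{\epsilon}
\newcommand{\con}{/}

\title[Basis Densities of Matroids]{Basis Densities of Matroids with No Long Line Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show for each integer $\ell \ge 2$ that the Tur\'an density of bases in rank-$r$ matroids with no $U_{2,\ell+2}$-minor tends to $\prod_{i \ge 1}(1-q^{-i})$ as $r \to \infty$, where $q$ is the largest prime power not exceeding $\ell$. This solves a problem of van der Pol, Walsh and Wigal for uniform matroids of rank or corank two. Their own solution for rank two requires $\ell$ to be a prime power.
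\end{abstract}

\maketitle

\section{Introduction}

For a uniform matroid $U$, let $\ex(n,r,U)$ be the greatest number of bases in an $n$-element rank-$r$ matroid with no $U$-minor, and set
\[\pi(r,U) = \lim_{n \to \infty} \frac{\ex(n,r,U)}{\binom{n}{r}}, \qquad \pi(U) = \lim_{r \to \infty}\pi(r,U).\]
Van der Pol, Walsh and Wigal [\ref{vww}, Section 3] showed that both sequences are non-increasing, and named $\pi(U)$ the \emph{link Tur\'an basis density} of $U$. Our main result is the following:

\begin{theorem}\label{main}
Let $\ell \ge 2$ be an integer. If $q$ is the largest prime power with $q \le \ell$, then
\[\pi(U_{2,\ell+2}) = \pi(U_{\ell,\ell+2}) = \prod_{i=1}^{\infty}(1-q^{-i}).\]
\end{theorem}

A matroid has a $U_{s,t}$-minor exactly when its hypergraph of bases contains a certain \emph{daisy} [\ref{vww}, Corollary 2.3]. Bollob\'as, Leader and Malvenuto [\ref{blm}] conjectured that the Tur\'an densities of daisies tend to zero as $r$ grows. Ellis, Ivan and Leader [\ref{eil}] refuted this using the bases of projective geometries, and their construction gives the lower bound in Theorem~\ref{main}; see also [\ref{pejic}] for recent work on daisies. To find the limits of such constructions, van der Pol, Walsh and Wigal posed the following problem [\ref{vww}, Problem 1.1(iii)]:

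\begin{problem}\label{prob}
Determine $\pi(U_{s,t})$ for positive integers $s \le t$.
\end{problem}

They proved that $\pi(U_{2,\ell+2}) \le \prod_{i \ge 1}(1-\ell^{-i})$, which is sharp when $\ell$ is a prime power. In the first remaining case, $\ell = 6$, this places the answer between $0.7603$ and $0.8057$. Theorem~\ref{main} solves Problem~\ref{prob} whenever $\min(s,t-s) = 2$. We do not treat uniform matroids whose rank and corank both exceed two, and we do not determine $\pi(r,U_{2,\ell+2})$ for any fixed $r$.

Geelen and Nelson [\ref{gn}] proved the analogous theorem for points: when $r$ is large, no rank-$r$ matroid without a $U_{2,\ell+2}$-minor has more points than $\PG(r-1,q)$. Their theorem does not give ours. The induction in [\ref{vww}] takes one factor from each rank, and the significant factors come from small ranks, where the bound of [\ref{gn}] can fail. Moreover, a matroid with a positive density of bases may have only polynomially many points, and the contractions that expose a projective geometry minor need not preserve its density of bases.

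It is convenient to work with weights. A \emph{weighting} of a rank-$r$ matroid $M$ is a probability distribution $\mu$ on $E(M)$. We write $\beta(M,\mu)$ for the probability that $r$ independent samples from $\mu$ form a basis, and $\beta(M)$ for its maximum over all $\mu$. Let $\cU(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor. For a minor-closed class $\cM \subseteq \cU(\ell)$, let $\beta_r(\cM)$ be the maximum of $\beta(M)$ over its rank-$r$ members, or zero if there are none, and let $\beta(\cM) = \lim_{r \to \infty}\beta_r(\cM)$. We will derive Theorem~\ref{main} from a statement about all such classes:

\begin{theorem}\label{mainclass}
Let $\ell \ge 2$ be an integer. If $\cM \subseteq \cU(\ell)$ is minor-closed, then either
\begin{enumerate}
\item $\beta(\cM) = 0$, or
\item there is a prime $p \le \ell$ so that $\cM$ contains all projective geometries over $\GF(p)$ and $\beta(\cM) \le \prod_{i \ge 1}(1-q^{-i})$, where $q$ is the largest power of $p$ with $q \le \ell$.
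\end{enumerate}
\end{theorem}

For each prime $p \le \ell$, the bound is attained by the class of matroids in $\cU(\ell)$ that are representable over the algebraic closure of $\GF(p)$.

Let $Q_r(p)$ be the matroid represented over $\GF(p)$ by the nonzero vectors in $\{0,1\}^r$. The two theorems below contain the work behind Theorem~\ref{mainclass}. The first reduces the problem to matroids spanned by $Q_r(p)$, and the second shows that these have few hyperplanes.

\begin{theorem}\label{maincube}
Let $\ell \ge 2$ be an integer and let $\cM \subseteq \cU(\ell)$ be minor-closed with $\beta(\cM) > 0$. There is a prime $p \le \ell$ so that, for all sufficiently large $r$, some rank-$r$ matroid $M \in \cM$ has a $Q_r(p)$-restriction and satisfies $\beta(M) \ge (1-\tfrac{2}{r})\beta(\cM)$.
\end{theorem}

\begin{theorem}\label{maincount}
Let $\ell$ be an integer, let $p \le \ell$ be a prime, and let $q$ be the largest power of $p$ with $q \le \ell$. There is an integer $c$ so that every matroid in $\cU(\ell)$ of rank $r \ge 2$ with a $Q_r(p)$-restriction has at most $r^cq^r$ hyperplanes.
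\end{theorem}

No such bound holds throughout $\cU(\ell)$; see Brown and Nelson [\ref{bn}].

The field in Theorem~\ref{maincube} comes from the method of \emph{stacks} in Nelson [\ref{nelson}]: non-representable pieces of bounded rank cannot be piled up indefinitely in a well-connected matroid with a large projective geometry minor. We show that many mutually skew, exponentially dense restrictions can be produced using only contractions that do not decrease $\beta$. They cannot form a stack, so one of them is representable.

\section{Preliminaries}

Our terminology is that of Oxley [\ref{oxley}]. We write $\elem(M)$ for the number of points of $M$. Parallel classes contain no loops, sets $X$ and $Y$ are \emph{skew} if $r(X \cup Y) = r(X) + r(Y)$, and logarithms are natural. We use the following bound of Kung [\ref{kung}] without further reference.

\begin{theorem}\label{kungbound}
If $\ell \ge 2$ and $M \in \cU(\ell)$, then $\elem(M) \le \frac{\ell^{r(M)}-1}{\ell-1} < \ell^{r(M)}$.
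\end{theorem}

Since $\beta(M)$ depends only on the simplification of $M$, this shows that the maximum defining $\beta_r(\cM)$ exists. The next theorem is a consequence of the Growth Rate Theorem [\ref{gk},\ref{gkw}]; it is also a special case of [\ref{nelson}, Theorem 2.3].

\begin{theorem}\label{growth}
For all integers $\ell,n \ge 2$ there is an integer $m$ so that every $M \in \cU(\ell)$ with $r(M) \ge 2$ and $\elem(M) \ge r(M)^m$ has a $\PG(n-1,q)$-minor for some prime power $q$.
\end{theorem}

The \emph{basis polynomial} of $M$ is $f_M(x) = \sum_B \prod_{e \in B}x_e$, where $B$ ranges over the bases. If $M$ has rank $r$, then $\beta(M,\mu) = r!f_M(\mu)$. We need a theorem of Anari, Oveis Gharan and Vinzant [\ref{aov}], which also follows from the work of Br\"and\'en and Huh [\ref{bh}].

\begin{theorem}\label{logconcave}
If $\mu$ and $\nu$ are weightings of a matroid $M$ and $0 < s < 1$, then $f_M((1-s)\mu + s\nu) \ge f_M(\mu)^{1-s}f_M(\nu)^s$.
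\end{theorem}

If $e$ is a nonloop, then $\partial_ef_M = f_{M \con e}$. For $r \ge 2$, homogeneity therefore gives
\begin{equation}\label{derivative}
(r-1)!\,\partial_ef_M(\mu) \le (1-\mu(e))^{r-1}\beta(M \con e)
\end{equation}
for every weighting $\mu$.

We call $\mu$ \emph{optimal} if $\beta(M,\mu) = \beta(M)$ and its support contains at most one element of each parallel class. Optimal weightings exist, since moving weight within a parallel class has no effect on $\beta(M,\mu)$. The following standard Lagrangian argument is essentially in [\ref{vww}, Section 4].

\begin{lemma}\label{optimal}
Let $\mu$ be an optimal weighting of a matroid $M$ of rank $r \ge 2$. Then
\begin{enumerate}
\item\label{o1} $\mu(X) \le r_M(X)/r$ for all $X \subseteq E(M)$, and
\item\label{o2} if $\mu(e) > 0$, then $e$ is a nonloop and $\beta(M \con e) \ge \exp((r-1)\mu(e))\beta(M)$.
\end{enumerate}
\end{lemma}
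\begin{proof}
Let $f = f_M$. By maximality, $\partial_ef(\mu)$ takes the same value at all $e$ in the support of $\mu$, and by Euler's identity this value is $rf(\mu)$. Thus
\[r\mu(X)f(\mu) = \sum_{e \in X}\mu(e)\partial_ef(\mu) = \sum_B |B \cap X|\prod_{e \in B}\mu(e) \le r_M(X)f(\mu),\]
giving (\ref{o1}). In particular, loops have weight zero. If $\mu(e) > 0$, then the left side of (\ref{derivative}) equals $\beta(M)$, and (\ref{o2}) follows.
\end{proof}

By (\ref{o2}), the sequence $\beta_r(\cM)$ is non-increasing, so $\beta(\cM)$ is well-defined.

\section{Rich Matroids}

From here until the end of Section~\ref{cubes}, fix an integer $\ell \ge 2$ and a minor-closed class $\cM \subseteq \cU(\ell)$ with $\beta(\cM) > 0$. A matroid $M$ is \emph{rich} if $M \in \cM$ and $\beta(M) \ge \beta(\cM)$. There are rich matroids of every positive rank. By Lemma~\ref{optimal}, a rich matroid of rank at least two stays rich when we contract an element in the support of an optimal weighting.

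A matroid $P$ is \emph{persistent} if rich matroids of arbitrarily large rank have a $P$-restriction. The empty matroid is persistent, and so is every restriction of a persistent matroid. Our first lemma moves a small restriction of a rich matroid into the span of a large one.

\begin{lemma}\label{spanning}
For each integer $w \ge 0$ there is an integer $k$ so that, if a rich matroid has restrictions $P_1$ and $P_2$ with $r(P_1) \le w$ and $r(P_2) \ge k$, then some rich matroid has $P_1$ as a restriction and $P_2$ as a spanning restriction.
\end{lemma}
\begin{proof}
Choose $k \ge 1$ with $\beta_k(\cM) < \exp(\tfrac{1}{2}\ell^{-w})\beta(\cM)$. Let $M$ be a rich matroid of minimum rank $r$ having both $P_1$ and $P_2$ as restrictions, and suppose that $r > r(P_2)$. Let $\mu$ be an optimal weighting of $M$, and let $F_i = \cl_M(E(P_i))$.

Contracting an element outside $F_1 \cup F_2$ preserves both restrictions, so by minimality the support of $\mu$ lies in $F_1 \cup F_2$. Lemma~\ref{optimal} gives $\mu(F_2) \le 1-\tfrac{1}{r}$, and so $\mu(F_1) \ge \tfrac{1}{r}$. Since $F_1$ has fewer than $\ell^w$ points, some element $e$ has $\mu(e) \ge \tfrac{1}{r}\ell^{-w}$. Now $\beta(M \con e) \ge \exp(\tfrac{1}{2}\ell^{-w})\beta(\cM) > \beta_k(\cM)$, which is impossible as $r(M \con e) \ge k$.
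\end{proof}

\section{Towers}

Let $T = \{t_1, \dotsc, t_k\}$ be an ordered independent set of a matroid $M$, and write $T_i = \{t_1, \dotsc, t_i\}$. A \emph{tower over $T$} is a subset $S$ of a parallel class of $M \con T$ such that either
\begin{itemize}
\item $k = 0$ and $|S| = 1$, or
\item $k > 0$ and $S$ is the union of two towers over $T_{k-1}$ that lie in different parallel classes of $M \con T_{k-1}$.
\end{itemize}
We call the matroid $M|(S \cup T)$ a \emph{$k$-tower}. Whether $S$ is a tower depends only on this restriction, which has rank $k+1$. For each $h \le k$, the set $S$ is the union of $2^{k-h}$ towers over $T_h$ lying in distinct parallel classes of $M \con T_h$. In particular, $S$ consists of $2^k$ pairwise nonparallel elements.

Following [\ref{nelson}], a rank-$r$ matroid is \emph{weakly round} if its ground set cannot be covered by a set of rank at most $r-1$ and a set of rank at most $r-2$.

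\begin{lemma}\label{towerround}
Every matroid with a spanning $k$-tower restriction is weakly round.
\end{lemma}
\begin{proof}
We show by induction on $k$ that $|X| \le 2^{r(X)-1}$ for each subset $X$ of a tower $S$. This is clear if $k = 0$. Otherwise let $S'$ and $S''$ be the two towers forming $S$; we may assume that $X$ meets both. Neither of $S'$ and $S''$ spans an element of the other, so $X \cap S'$ and $X \cap S''$ have rank less than $r(X)$, and $|X| \le 2 \cdot 2^{r(X)-2}$. It follows that a set of rank at most $k$ and a set of rank at most $k-1$ together contain at most $\tfrac{3}{4}|S|$ elements of $S$.
\end{proof}

We now show that towers are persistent. Building exponentially dense structure one level at a time is familiar from the proof of the Growth Rate Theorem [\ref{gk},\ref{gkw}]; the difficulty here is that we may only contract elements of positive weight. If each such element identifies two of $n$ given towers, then the weight is concentrated on $O(n^2)$ points and contraction increases $\beta$. This cannot happen too often.

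\begin{lemma}\label{gettower}
If $P$ is persistent and $k \ge 0$ is an integer, then there is a $k$-tower $P'$ so that $P \oplus P'$ is persistent.
\end{lemma}
\begin{proof}
A \emph{$(k,n)$-configuration} consists of a rich matroid $M$, a set $W$ with $M|W \cong P$, an ordered independent $k$-element set $T$ that is skew to $W$, and a family $\cS$ of $n$ towers over $T$ lying in distinct parallel classes of $M \con T$. Note that $n < \ell^{r(M)}$.

It suffices to find $(k,n)$-configurations for all $k$ and $n$. Indeed, if $n \ge \ell^{r(P)}$, then some $S \in \cS$ is not spanned by $W \cup T$, so $S \cup T$ is skew to $W$. As $n$ grows, so does $r(M)$, and there are only finitely many $k$-towers up to isomorphism.

Since $P$ is persistent, there is a $(0,n)$-configuration for each $n$. Suppose that $(k,n)$-configurations exist for all $n$, but that for some $N \ge 1$ there is no $(k+1,N)$-configuration. Let $\lambda = \ell N$.

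\begin{claim}\label{loss}
Let $(M,W,T,\cS)$ be a $(k,n)$-configuration and let $e \in E(M) - \cl_M(W \cup T)$. Some $\cS' \subseteq \cS$ with $|\cS'| \ge n - \lambda$ is a family of towers over $T$ in $M \con e$ lying in distinct parallel classes of $M \con (T \cup \{e\})$. If $e \notin \cl_M(T \cup S \cup S')$ for all $S,S' \in \cS$, then we can take $\cS' = \cS$.
\end{claim}
\begin{proof}[Proof of claim:]
At most one $S \in \cS$ has $e \in \cl_M(T \cup S)$; discard it. The others remain towers in $M \con e$. Group them according to the parallel class of $M \con (T \cup \{e\})$ in which they lie. Each group has at most $\ell$ members, since a line of $M \con T$ through $e$ has at most $\ell$ other points.

The union of two towers in one group is a tower over $T \cup \{e\}$ in $M$, and $T \cup \{e\}$ is skew to $W$. Hence fewer than $N$ groups have more than one member. Keeping one tower from each group, we lose at most $1 + (N-1)(\ell-1) \le \lambda$ in all. Finally, if distinct towers $S$ and $S'$ are in one group, then $e \in \cl_M(T \cup S \cup S')$.
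\end{proof}

Let $w = r(P) + k$ and $z = \max(\lambda,\ell^{2w+2})$. Start with a $(k,n_0)$-configuration $(M_0,W,T,\cS_0)$, where $n_0 > 2z$ will be chosen later. Given a $(k,n_i)$-configuration $(M_i,W,T,\cS_i)$ with $n_i \ge z$, let $\mu_i$ be an optimal weighting of $M_i$. We have $r(M_i) > 2w+2$, so by Lemma~\ref{optimal} the set $D_i$ of elements of positive weight outside $\cl_{M_i}(W \cup T)$ satisfies $\mu_i(D_i) \ge \tfrac{1}{2}$.

If possible, choose $e_i \in D_i$ lying in none of the flats $\cl_{M_i}(T \cup S \cup S')$ with $S,S' \in \cS_i$. Otherwise $D_i$ is covered by at most $n_i^2$ flats of rank at most $k+2$, and we choose $e_i \in D_i$ with
\begin{equation}\label{heavy}
\mu_i(e_i) \ge \frac{1}{2\ell^{k+2}n_i^2}.
\end{equation}
The matroid $M_{i+1} = M_i \con e_i$ is rich, so \ref{loss} gives a $(k,n_{i+1})$-configuration $(M_{i+1},W,T,\cS_{i+1})$ with $n_i - \lambda \le n_{i+1} \le n_i$. Moreover, either $n_{i+1} = n_i$ or (\ref{heavy}) holds. The rank drops at each step, so we eventually reach an index $m$ with $n_m < z$.

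\begin{claim}\label{gain}
If $n_i \ge 2z$, then $\log\dfrac{\beta(M_{i+1})}{\beta(M_i)} \ge \dfrac{1}{8\lambda^2\ell^{k+2}}\log\dfrac{n_i}{n_{i+1}}$.
\end{claim}
\begin{proof}[Proof of claim:]
The left side is nonnegative, so we may assume that $n_{i+1} < n_i$ and (\ref{heavy}) holds. Since $r(M_m) \ge 1$, we have
\[r(M_i) - 1 \ge m-i \ge \frac{n_i-n_m}{\lambda} \ge \frac{n_i}{2\lambda}.\]
By Lemma~\ref{optimal}, the left side is therefore at least $(4\lambda\ell^{k+2}n_i)^{-1}$. On the other hand, $\log(n_i/n_{i+1}) \le \lambda/n_{i+1} \le 2\lambda/n_i$.
\end{proof}

Each $\beta(M_i)$ lies between $\beta(\cM)$ and $1$, so summing \ref{gain} gives
\[\log\frac{1}{\beta(\cM)} \ge \frac{1}{8\lambda^2\ell^{k+2}}\log\frac{n_0}{2z}.\]
This fails for large $n_0$, which completes the induction on $k$.
\end{proof}

\section{Stacks}

Let $q$ be a prime power. As in [\ref{nelson}], a matroid $N$ is a \emph{$(q,h,t)$-stack} if it is spanned by disjoint sets $F_1, \dotsc, F_h$ for which each of the matroids $(N \con (F_1 \cup \dotsc \cup F_{i-1}))|F_i$ has rank at most $t$ and fails to be $\GF(q)$-representable. We need the case of [\ref{nelson}, Theorem 8.4] in which a line is excluded:

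\begin{theorem}\label{stackthm}
There are integer-valued functions $f_{\ref{stackthm}}(\ell,n,q,t)$ and $h_{\ref{stackthm}}(\ell,n,q)$ with the following property, for all prime powers $q$ and positive integers $n$ and $t$. If a weakly round matroid $M \in \cU(\ell)$ has a $\PG(f_{\ref{stackthm}}(\ell,n,q,t)-1,q)$-minor and a $(q,h_{\ref{stackthm}}(\ell,n,q),t)$-stack restriction, then $M$ has a $\PG(n-1,q')$-minor for some prime power $q' > q$.
\end{theorem}

Only finitely many fields are available in $\cU(\ell)$, so a stack cannot obstruct all of them at once:

\begin{lemma}\label{nostack}
For each integer $t \ge 1$ there are integers $h$ and $n \ge 2$ so that, if $M \in \cU(\ell)$ is weakly round and has a rank-$n$ projective geometry minor over a finite field, then for some prime power $q \le \ell$ the matroid $M$ has no $(q,h,t)$-stack restriction.
\end{lemma}
\begin{proof}
Let $q_1 < \dotsc < q_s$ be the prime powers not exceeding $\ell$. Set $n_{s+1} = 2$ and $n_i = \max(n_{i+1},f_{\ref{stackthm}}(\ell,n_{i+1},q_i,t))$ for $i = s, \dotsc, 1$. Let $n = n_1$ and $h = \max_i h_{\ref{stackthm}}(\ell,n_{i+1},q_i)$.

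Every projective geometry minor of $M$ of rank at least two is over a field of order at most $\ell$. So there is a largest $j$ for which $M$ has a $\PG(n_j-1,q_j)$-minor. If $M$ had a $(q_j,h,t)$-stack restriction, then Theorem~\ref{stackthm}, applied to an initial segment of the stack, would give a $\PG(n_{j+1}-1,q_i)$-minor with $i > j$. Since $n_{j+1} \ge n_i$, this contradicts the choice of $j$.
\end{proof}

\begin{lemma}\label{reptower}
For each integer $k \ge 0$, some persistent $k$-tower is representable over a field of order at most $\ell$.
\end{lemma}
\begin{proof}
Suppose not, and let $h$ and $n$ be given by Lemma~\ref{nostack} with $t = k+1$. Applying Lemma~\ref{gettower} $h$ times gives a persistent matroid $P_1$ that is a direct sum of $h$ $k$-towers. Each summand is persistent, so by assumption $P_1$ is a $(q,h,k+1)$-stack for every prime power $q \le \ell$.

Let $K$ be a large integer. By Lemma~\ref{gettower} there is a $K$-tower $P_2$ for which $P_1 \oplus P_2$ is persistent. By Lemma~\ref{spanning}, some rich matroid $M$ has $P_1$ as a restriction and $P_2$ as a spanning restriction. Now $M$ is weakly round by Lemma~\ref{towerround}. It has rank $K+1$ and at least $2^K$ points, so by Theorem~\ref{growth} it has a rank-$n$ projective geometry minor over a finite field. This contradicts Lemma~\ref{nostack}.
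\end{proof}

\section{Cubes}\label{cubes}

For a prime $p$, let $A_d(p)$ be the rank-$(d+1)$ matroid represented over $\GF(p)$ by the vectors $(x,1)$ with $x \in \{0,1\}^d$. Contracting $(y,1)$ leaves the vectors $x-y$, and negating the coordinates in the support of $y$ shows that this contraction is isomorphic to $Q_d(p)$. We find $A_d(p)$ in a representable tower by the pigeonhole argument of Hilbert's cube lemma.

\begin{lemma}\label{getcube}
Let $F$ be a finite field of characteristic $p$ and let $d \ge 0$ be an integer. For all sufficiently large $k$, every $F$-representable $k$-tower has an $A_d(p)$-restriction.
\end{lemma}
\begin{proof}
Let $S$ be a tower over $T$. Represent $S \cup T$ in $F^{k+1}$ so that $t_i$ is the $i$th unit vector and every element of $S$ has last coordinate $1$. Let $V_h$ be the span of $T_h$. Two elements of $S$ are parallel after contracting $T_h$ exactly when they lie in the same coset of $V_h$.

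Set $h_0 = 0$, and choose $h_{j+1}$ so that $2^{h_{j+1}-h_j} > |F|^{jh_j}$. We show by induction on $j$ that every tower over $T_{h_j}$ in $S$ contains a set
\[\Big\{y + \sum_{i \in I}v_i : I \subseteq \{1, \dotsc, j\}\Big\}\]
with $v_1, \dotsc, v_j \in V_{h_j}$ linearly independent. This is trivial for $j = 0$. A tower over $T_{h_{j+1}}$ contains $2^{h_{j+1}-h_j}$ towers over $T_{h_j}$, in distinct cosets of $V_{h_j}$. Two of them contain sets of the above form with the same vectors $v_1, \dotsc, v_j$, say with initial vectors $y$ and $y'$. Take $v_{j+1} = y'-y \in V_{h_{j+1}} - V_{h_j}$.

If $k \ge h_d$, then the set obtained for $j = d$ is the image of the defining representation of $A_d(p)$ under an injective $F$-linear map.
\end{proof}

One more contraction gives $Q_d(p)$. The element to be contracted may have weight zero, and it is here that we use log-concavity.

\begin{lemma}\label{apex}
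If $M$ has rank $r \ge 3$ and has an $A_{r-1}(p)$-restriction $A$, then $\beta(M \con y) \ge (1-\tfrac{2}{r})\beta(M)$ for some $y \in E(A)$.
\end{lemma}
\begin{proof}
Let $\mu$ be an optimal weighting of $M$, let $\nu$ be the uniform distribution on $E(A)$, and let $f = f_M$. A point of an affine subspace of dimension $j-1$ is determined by some $j-1$ of its coordinates, so a rank-$j$ set in $A$ has at most $2^{j-1}$ elements. Therefore $\beta(M,\nu) \ge \prod_{i=1}^{r-1}(1-2^{-i}) > \tfrac{1}{4}$, and $f(\nu) \ge \tfrac{1}{4}f(\mu)$. Taking logarithms in Theorem~\ref{logconcave} and letting $s \to 0$ gives
\[\sum_{e \in E(M)}(\nu(e)-\mu(e))\frac{\partial_ef(\mu)}{f(\mu)} \ge \log\frac{f(\nu)}{f(\mu)} > -2.\]
By Euler's identity, $\sum_e \nu(e)\partial_ef(\mu) \ge (r-2)f(\mu)$. So some $y \in E(A)$ has $\partial_yf(\mu) \ge (r-2)f(\mu)$, and the lemma follows from (\ref{derivative}).
\end{proof}

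\begin{proof}[Proof of Theorem~\ref{maincube}]
By Lemmas~\ref{reptower} and~\ref{getcube}, for each $d$ there is a prime $p \le \ell$ for which $A_d(p)$ is persistent. One prime $p$ occurs for infinitely many $d$, and hence for all $d$, since $A_d(p)$ is a restriction of $A_{d+1}(p)$. For large $r$, Lemma~\ref{spanning} with $P_1$ empty gives a rich matroid of rank $r+1$ with an $A_r(p)$-restriction. Contracting the element given by Lemma~\ref{apex} yields the required matroid.
\end{proof}

\section{Counting Hyperplanes}

Suppose that $M$ has an $M(K)$-restriction, where $K$ is a complete graph, and that $H$ is a hyperplane of $M$. Call vertices $u$ and $v$ of $K$ equivalent if $u = v$ or $uv \in H$. Since $H$ is a flat, this is an equivalence relation; we refer to its classes as the \emph{$H$-classes} of $K$. The next two lemmas bound their number. The first bound is crude, and the second is sharp but requires a large class.

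\begin{lemma}\label{crude}
If $\ell \ge 2$ and $M \in \cU(\ell)$, then $K$ has at most $\ell^2$ $H$-classes.
\end{lemma}
\begin{proof}
By keeping one vertex from each class, we may assume that no edge of $K$ is in $H$. We may also assume that $K$ has two distinct edges $f$ and $g$. Let $I$ be a basis of $H$. The fundamental circuit of $g$ with respect to the basis $I \cup \{f\}$ contains some $e \in I$. At most $\ell$ hyperplanes other than $H$ contain $I - \{e\}$, and each edge of $K$ is in exactly one of them. Regard these hyperplanes as colours, noting that $f$ and $g$ have different colours.

If two edges of a triangle have the same colour, then so does the third. Thus each colour class is a vertex-disjoint union of cliques. Let $C$ be one of these cliques. It omits some vertex $v$, and the edges from $v$ to $C$ have distinct colours, so $C$ has at most $\ell$ vertices. Every vertex of $K$ therefore has at most $\ell(\ell-1)$ neighbours.
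\end{proof}

\begin{lemma}\label{sharp}
There is an integer-valued function $f_{\ref{sharp}}(\ell)$ so that, if $\ell \ge 2$, $M \in \cU(\ell)$ and some $H$-class of $K$ has at least $f_{\ref{sharp}}(\ell)$ vertices, then $K$ has at most $\ell$ $H$-classes.
\end{lemma}
\begin{proof}
By Ramsey's theorem, we can choose $n = f_{\ref{sharp}}(\ell)$ so that every colouring of the edges of $K_n$ with $\binom{\ell+1}{2}$ colours has a monochromatic triangle. Suppose that $v_1, \dotsc, v_{\ell+1}$ lie in distinct $H$-classes, and that the class $V$ containing $v_1$ has at least $n$ vertices. Let $E_V$ be the set of edges with both ends in $V$.

Extend a basis of $E_V$ to a basis of $H$, and let $N$ be obtained from $M$ by contracting the added elements. Then $N|E_V = M|E_V$ and $r(N) = |V|$, and $E_V$ spans the hyperplane of $N$ corresponding to $H$. We keep the name $H$ for this hyperplane and its images in further contractions. Throughout, any two edges of a triangle of $K$ span the third.

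For each nonempty $S \subseteq V - \{v_1\}$, let $N_S$ be the rank-$2$ matroid obtained from $N$ by contracting the edges within $S$ and those within $V - S$. For $u \in S$, let
\[f_1(u) = v_1v_2, \qquad f_i(u) = uv_i \quad (2 \le i \le \ell+1).\]
Up to parallelism in $N_S$, these elements do not depend on the choice of $u \in S$. None of them lies in $H$, which is a point of $N_S$. Since $N_S$ has at most $\ell$ other points, there are indices $i < j$ for which $f_i(u)$ and $f_j(u)$ are parallel in $N_S$. Give $S$ the colour $\{i,j\}$.

Let $w_1, \dotsc, w_{n-1}$ be distinct vertices in $V - \{v_1\}$, and for $0 \le x < y \le n-1$ give the pair $\{x,y\}$ the colour of $\{w_{x+1}, \dotsc, w_y\}$. A monochromatic triangle yields disjoint sets $S$ and $S'$ for which $S$, $S'$ and $S \cup S'$ all have the same colour $\{i,j\}$, where $i < j$. Fix $u \in S$ and $u' \in S'$. Let $N'$ be obtained from $N$ by contracting the edges within each of $S$, $S'$ and $V - (S \cup S')$. Then $N'$ has rank $3$, and $H$ is a line of $N'$ containing the pairwise nonparallel elements $uv_1$, $u'v_1$ and $uu'$.

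\begin{claim}\label{parallel}
In $N'$, the elements $f_i(u)$ and $f_j(u)$ are parallel, as are $f_i(u')$ and $f_j(u')$.
\end{claim}
\begin{proof}[Proof of claim:]
Up to loops, $N_S = N' \con u'v_1$ and $N_{S \cup S'} = N' \con uu'$. So $f_i(u)$ lies on the line of $N'$ through $f_j(u)$ and $u'v_1$, and also on the line through $f_j(u)$ and $uu'$. These lines are distinct because $f_j(u) \notin H$, which gives the first statement. The second is symmetric.
\end{proof}

If $i = 1$, then \ref{parallel} says that $uv_j$ and $u'v_j$ are both parallel to $v_1v_2$ in $N'$. If $i > 1$, then they are both parallel to $v_iv_j$, since this edge is a nonloop spanned by $\{uv_i,uv_j\}$ and by $\{u'v_i,u'v_j\}$. In either case $uv_j$ and $u'v_j$ are parallel, and the nonloop $uu'$ that they span is parallel to them. But $uu' \in H$ and $uv_j \notin H$, a contradiction.
\end{proof}

The matroid $Q_r(p)$ contains enough cliques for these lemmas to control all the hyperplanes of any matroid that it spans.

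\begin{proof}[Proof of Theorem~\ref{maincount}]
Let $n = f_{\ref{sharp}}(\ell)$ and $b = p(n + p^{\ell^2})$. Let $M \in \cU(\ell)$ have rank $r$ and a $Q_r(p)$-restriction $Q$. We identify each subset of $\{1, \dotsc, r\}$ with its characteristic vector in $\GF(p)^r$, so that the nonempty subsets are the elements of $Q$.

Let $H$ be a hyperplane of $M$. Choose a linear surjection $\phi: \GF(p)^r \to \GF(p)^s$ whose kernel is the span of $H \cap E(Q)$. Since $H$ is a flat, an element $I$ of $Q$ lies in $H$ exactly when $\phi(I) = 0$. For each strictly increasing chain of sets $I_0 \subset \dotsc \subset I_m$, the differences $I_j - I_i$ with $i < j$ form an $M(K_{m+1})$-restriction of $Q$. Its $H$-classes correspond to the distinct values among $\phi(I_0), \dotsc, \phi(I_m)$.

Call $\phi(\{i\})$ the \emph{value} of the index $i$. Some $s$ indices have linearly independent values, and adding them one at a time gives a chain with $s+1$ classes. So $s < \ell^2$ by Lemma~\ref{crude}. Let $G$ be the subspace of $\GF(p)^s$ spanned by the vectors that are the value of at least $b$ indices.

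\begin{claim}\label{group}
$|G| \le q$.
\end{claim}
\begin{proof}[Proof of claim:]
We may assume that $G \ne 0$. Let $x_1, \dotsc, x_d$ be a basis of $G$ in which each vector is the value of at least $b$ indices. We build a chain starting from the empty set. In each of the first $n$ steps, add $p$ new indices of value $x_1$; all the sets so far lie in the kernel of $\phi$. Then visit the nonzero elements of $G$ in turn, adding at each step fewer than $p$ new indices of each value $x_i$. This uses at most $pn + p|G| \le b$ indices of each value.

The resulting clique has $|G|$ $H$-classes, one of which has at least $n$ vertices. By Lemma~\ref{sharp} we have $|G| \le \ell$, and $|G|$ is a power of $p$.
\end{proof}

Fewer than $bp^{\ell^2}$ indices have a value outside $G$. We can specify $\phi$ by giving $s$ and $G$, these exceptional indices and their values, and an element of $G$ for each other index. So the number of possibilities for $\phi$ is at most $q^r$ times a polynomial in $r$ that depends only on $\ell$ and $p$. Finally, $\phi$ determines $H \cap E(Q)$, and $H$ corresponds to a hyperplane of the rank-$s$ matroid $M \con (H \cap E(Q))$. This matroid has fewer than $\ell^s$ points, and so has at most $\ell^{s^2} \le \ell^{\ell^4}$ hyperplanes. The theorem follows.
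\end{proof}

\section{The Main Result}

If a matroid has few flats of some corank, then a random sample is unlikely to span one of small weight. This turns Theorem~\ref{maincount} into a bound on $\beta$.

\begin{lemma}\label{sampling}
Let $q \ge 2$ and $c$ be integers. If, for each large $r$, the matroid $M_r$ has rank $r$ and at most $r^cq^r$ hyperplanes, then $\limsup_{r \to \infty}\beta(M_r) \le \prod_{i \ge 1}(1-q^{-i})$.
\end{lemma}
\begin{proof}
Fix an integer $J \ge 1$ and a real number $0 < \delta < 1$, and let $\theta_j = (1-\delta)q^{-j}$. Let $x_1, \dotsc, x_r$ be independent samples from an optimal weighting $\mu$ of $M_r$. For $0 \le j \le J$, let $F_j$ be the closure of $\{x_1, \dotsc, x_{r-j}\}$, and let $B_j$ be the event that $F_j$ has rank $r-j$. Thus $\beta(M_r) = \Pr(B_0)$.

Let $1 \le j \le J$. Each flat of rank $r-j$ is an intersection of $j$ hyperplanes, and a given flat $F$ equals $F_j$ with probability at most $\mu(F)^{r-j}$. Therefore
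\[\Pr(B_j \text{ and } \mu(F_j) < \theta_j) \le (r^cq^r)^j\theta_j^{r-j} = r^{cj}\theta_j^{-j}(1-\delta)^r,\]
which tends to zero as $r \to \infty$. The event $B_{j-1}$ occurs exactly when $B_j$ occurs and $x_{r-j+1} \notin F_j$, so $\Pr(B_{j-1}) \le (1-\theta_j)\Pr(B_j) + o(1)$. Hence $\beta(M_r) \le \prod_{j=1}^J(1-\theta_j) + o(1)$. Letting $\delta \to 0$ and $J \to \infty$ gives the lemma.
\end{proof}

We can now prove the remaining theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{mainclass}]
Suppose that $\beta(\cM) > 0$. Let $p$ be the prime given by Theorem~\ref{maincube}, and for large $r$ let $M_r$ be the rank-$r$ matroid that it provides. Theorem~\ref{maincount} and Lemma~\ref{sampling} give
\[\beta(\cM) \le \limsup_{r \to \infty}\beta(M_r) \le \prod_{i=1}^{\infty}(1-q^{-i}),\]
where $q$ is the largest power of $p$ with $q \le \ell$.

The class $\cM$ contains $Q_{2pn}(p)$ for every $n$. Divide the coordinates of this matroid into $n$ blocks of size $2p$, and contract the sum of each two consecutive unit vectors within a block. In the resulting rank-$n$ matroid, the $p$ unit vectors in odd positions of a block have a common image, and these $n$ images form a basis. Every nonzero vector of $\GF(p)^n$ is thus the image of a $\{0,1\}$-vector, so $\PG(n-1,p) \in \cM$.
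\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An $n$-element rank-$r$ matroid $M$ has at most $\beta(M)n^r/r!$ bases, as is seen by weighting its elements equally. So $\pi(r,U_{2,\ell+2}) \le \beta_r(\cU(\ell))$, and Theorem~\ref{mainclass} gives $\pi(U_{2,\ell+2}) \le \prod_{i \ge 1}(1-q^{-i})$.

For the reverse inequality, replace each element of $\PG(r-1,q)$ by $m$ parallel elements, as in [\ref{eil}]. The resulting matroids are in $\cU(\ell)$, and letting $m \to \infty$ gives
\[\pi(r,U_{2,\ell+2}) \ge \prod_{j=1}^{r-1}\left(1-\frac{q^j-1}{q^r-1}\right) \ge \prod_{i=1}^{\infty}(1-q^{-i}).\]

It remains to show that $\pi(U^*) = \pi(U)$ when $U = U_{2,\ell+2}$. For positive integers $r$ and $k$, duality and the monotonicity of the sequences defining $\pi$ give
\[\frac{\ex(r+k,k,U^*)}{\binom{r+k}{k}} = \frac{\ex(r+k,r,U)}{\binom{r+k}{r}} \ge \pi(r,U) \ge \pi(U).\]
Letting $r \to \infty$ and then $k \to \infty$, we obtain $\pi(U^*) \ge \pi(U)$. The same argument applies with $U$ and $U^*$ exchanged.
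\end{proof}

\section*{References}
\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{aov}
N. Anari, S. Oveis Gharan, C. Vinzant,
Log-concave polynomials, I: Entropy and a deterministic approximation algorithm for counting bases of matroids,
Duke Math. J. 170 (2021), 3459--3504.

\item\label{blm}
B. Bollob\'as, I. Leader, C. Malvenuto,
Daisies and other Tur\'an problems,
Combin. Probab. Comput. 20 (2011), 743--747.

\item\label{bh}
P. Br\"and\'en, J. Huh,
Lorentzian polynomials,
Ann. of Math. 192 (2020), 821--891.

\item\label{bn}
A. Brown, P. Nelson,
Matroids with no $U_{2,n}$-minor and many hyperplanes,
arXiv:1708.06790.

\item\label{eil}
D. Ellis, M.-R. Ivan, I. Leader,
Tur\'an densities for daisies and hypercubes,
Bull. Lond. Math. Soc. 56 (2024).

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
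J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{gkw}
J. Geelen, J.P.S. Kung, G. Whittle,
Growth rates of minor-closed classes of matroids,
J. Combin. Theory Ser. B 99 (2009), 420--427.

\item\label{gn}
J. Geelen, P. Nelson,
The number of points in a matroid with no $n$-point line as a minor,
J. Combin. Theory Ser. B 100 (2010), 625--630.

\item\label{kung}
J.P.S. Kung,
Extremal matroid theory, in: Graph Structure Theory (Seattle WA, 1991),
Contemporary Mathematics 147, American Mathematical Society, Providence RI (1993), 21--61.

\item\label{nelson}
P. Nelson,
Projective geometries in exponentially dense matroids. II,
arXiv:1306.0244.

\item\label{oxley}
J. G. Oxley,
Matroid Theory, second edition,
Oxford University Press, New York (2011).

\item\label{pejic}
M. Peji\'c,
On Tur\'an problems for hypercubes, daisies and hypergraph products,
arXiv:2611.25244.

\item\label{vww}
J. van der Pol, Z. Walsh, M. C. Wigal,
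Tur\'an densities for matroid basis hypergraphs,
arXiv:2502.03673.

\end{list}

\end{document}
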